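# Accelerating universe with static extra dimensions in cuscuton gravity: stability without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact solutions of cuscuton gravity in which three dimensions accelerate as $a\propto t^p$ while any number of toroidal extra dimensions stay static. The solutions exist for an open range of couplings, and winding axions fix the size and shape of the torus. We prove that all linear perturbations decay, uniformly over the Kaluza-Klein tower. For $p>2$ and an explicit range of couplings, we also prove nonlinear stability under small analytic perturbations with no symmetry. In contrast, the earlier solution supported by a vector field has a growing mode that decompactifies its extra dimension.

## I. Introduction

A cosmology with extra dimensions should explain why three dimensions expand while the others stay small. This question goes back to the early days of Kaluza-Klein cosmology [1], and acceleration makes it harder. With a static Ricci-flat internal space, acceleration requires a violation of the null energy condition [2]. Flux compactifications on spheres can be linearly stable, but the external spacetime is then de Sitter [3]. Other models have power-law inflation with evolving extra dimensions [4], or trap the radion before inflation begins [5]. Nonlinear stability is known for some non-accelerating backgrounds: Minkowski spacetime times a circle [6], and the Milne universe times a torus under torus-invariant perturbations [7]. For the Kaluza-Klein modes of a nonlinear wave on a fixed Milne product, see Ref. [8].

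The cuscuton [9] is a scalar field with no propagating mode, and it can violate the null energy condition without a ghost [10]. Ito, Sakakihara and Soda [11] coupled it to a vector field, following anisotropic inflation [12], and found power-law acceleration with one static extra dimension. Their solution needs a tuned relation among the couplings, and it leaves the radius undetermined. Its stability was shown within a homogeneous, axisymmetric ansatz. Several extra dimensions and cosmological perturbations were left as open problems. We show in the Appendix that, outside that ansatz, the solution is unstable.

Here we replace the vector field by axions that wind around every spatial direction. Scalars identified with spatial coordinates are familiar from sigma-model compactification [13] and from inflation [14]. The use of a quadratic cuscuton potential and power-law couplings to obtain scaling solutions comes from Refs. [11, 15]. Combining these ingredients gives three results.

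1. For every number $d\ge1$ of extra dimensions and every $p>1$, there is an exact solution with $a\propto t^p$ and a static torus $T^d$. It exists for an open range of couplings, and all metric moduli are fixed.
2. Throughout that range, every linear perturbation decays, with constants independent of the wave vector (Theorem 1).
3. For $p>2$ and an explicit subrange, the solution attracts all nearby analytic solutions of the full $(4+d)$-dimensional equations (Theorem 2).

To our knowledge, neither stability statement was previously available for an accelerating, non-de Sitter universe with static extra dimensions.

Section II gives the model and Sec. III the exact solution. Sections IV and V prove linear and nonlinear stability. We conclude in Sec. VI.

## II. Anisotropic $(4+d)$-dimensional spacetime with cuscuton and axions

Let $n=3+d$ and set $8\pi G_{n+1}=1$. The action is

$$
S=\int d^{n+1}x\sqrt{-g}\left[\frac12\,{}^{(n+1)}\!R-\mu^2\sqrt{-(\partial\phi)^2}+\frac12m^2\phi^2-\frac12\sum_{l=1}^n f_l(\phi)(\partial\chi^l)^2\right],\tag{1}
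$$

where

$$
f_l=\phi^{2-2p_l},\qquad (p_1,\dots,p_n)=(p,p,p,0,\dots,0),\qquad p>1 .
$$

Space is $T^3\times T^d$. The axions $\chi^l$ take values in a flat torus of the same product type and wind it once. Any constant positive kinetic matrix within either factor can be absorbed in the shape of this target torus. The cuscuton potential $-m^2\phi^2/2$ is negative, but we shall see that this causes no instability.

We take $\phi>0$ and $\dot\phi<0$, and slice spacetime by the surfaces of constant $\phi$. Let $N$, $N^i$, $h_{ij}$ and $K_{ij}$ be the lapse, shift, spatial metric and extrinsic curvature. Write $D_i$ and $R_{ij}$ for the connection and Ricci tensor of $h_{ij}$, and put $\partial_\perp=\partial_t-\mathcal L_{\vec N}$. The evolution equations are

$$
\begin{aligned}
\partial_\perp h_{ij}&=2NK_{ij},\\
\partial_\perp K^i{}_j&=D^iD_jN-N\Big[R^i{}_j+KK^i{}_j-\sum_l f_lD^i\chi^lD_j\chi^l\Big]+\frac{\mu^2|\dot\phi|-Nm^2\phi^2}{n-1}\,\delta^i_j,\\
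\partial_\perp\chi^l&=N\eta^l,\\
\partial_\perp(f_l\eta^l)&=D^i(Nf_lD_i\chi^l)-NKf_l\eta^l .
\end{aligned}\tag{2}
$$

The Hamiltonian constraint, the momentum constraint and the cuscuton equation are

$$
\begin{aligned}
R+K^2-K_{ij}K^{ij}&=-m^2\phi^2+\sum_l f_l\big[|D\chi^l|^2+(\eta^l)^2\big],\\
D_jK^j{}_i-D_iK&=\sum_l f_l\,\eta^lD_i\chi^l,\\
\mu^2\phi K&=m^2\phi^2+\sum_l(p_l-1)f_l\big[|D\chi^l|^2-(\eta^l)^2\big].
\end{aligned}\tag{3}
$$

The trace of the second equation in (2), combined with the Hamiltonian constraint, gives

$$
\partial_\perp K=D^2N-N\Big[K_{ij}K^{ij}+\sum_lf_l(\eta^l)^2+\frac{m^2\phi^2}{n-1}\Big]+\frac{n\mu^2|\dot\phi|}{n-1}.\tag{4}
$$

We apply $\partial_\perp$ to the cuscuton equation and use (2) and (4). The result is a linear elliptic equation for $N$, which we call the lapse equation.

When the lapse equation holds, the flow (2) is tangent to the constraint surface (3). For the cuscuton equation this is true by construction. For the other two constraints it follows from the contracted Bianchi identity.

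## III. Kaluza-Klein scenario with a static torus

We look for a solution of the form

$$
ds^2=-dt^2+\sum_i a_i^2(dx^i)^2,\qquad \phi=\frac qt,\qquad \chi^i=x^i,\qquad a_i^2=\frac{t^2f_i}{U_i},\tag{5}
$$

with positive constants $q$ and $U_i$. Then $a_i\propto t^{p_i}$. We write $(a,U_a)$ for the three large directions and $(b,U_b)$ for the internal ones, and define

$$
\alpha=\mu^2q,\qquad \lambda=\frac{m^2}{\mu^4},\qquad \Gamma=3p(p-1).
$$

The equation for $K^i{}_j$ and the Hamiltonian constraint become

$$
U_i=(3p-1)p_i+\frac{\lambda\alpha^2-\alpha}{n-1},\qquad 6p^2=-\lambda\alpha^2+3U_a+dU_b .
$$

These are equivalent to

$$
U_a=\alpha+2p,\qquad U_b=\alpha-\Gamma,\qquad \lambda\alpha^2-n\alpha+(n-1)\Gamma=0.\tag{6}
$$

The cuscuton equation reads $3p\alpha=\lambda\alpha^2+3(p-1)U_a-dU_b$, and it follows from (6). The remaining equations hold identically.

In the range

$$
0<\lambda<\frac{n^2}{12(n-1)p(p-1)}\tag{7}
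$$

we choose the larger root,

$$
\alpha=\frac{n+\Delta}{2\lambda},\qquad \Delta=\sqrt{n^2-4(n-1)\lambda\Gamma}>0 .
$$

It satisfies

$$
(n-\Delta)\alpha=2(n-1)\Gamma,\qquad\text{and hence}\qquad \alpha>\tfrac32\Gamma .\tag{8}
$$

Thus $U_a,U_b>0$, and we have an exact solution with

$$
a=\frac{q}{\sqrt{U_a}}\Big(\frac tq\Big)^p,\qquad b=\frac{\alpha}{\mu^2\sqrt{\alpha-\Gamma}}=\text{const}.\tag{9}
$$

The internal space is the target torus of the internal axions, scaled by $b$. Its size and shape are therefore fixed by the action.

No relation among $\mu$, $m$ and $p$ is needed. The torus is static because the internal axions couple to the same monomial $\phi^2$ that appears in the potential. Since $b$ is constant, $t$ is also the cosmic time of the four-dimensional Einstein frame. The slow-roll parameter is $1/p$, so the universe accelerates without being de Sitter.

The sum of energy density and pressure is $2p/t^2$ along the large directions and $-\Gamma/t^2$ along the internal ones. The violation of the null energy condition required by Ref. [2] comes entirely from the cuscuton.

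## IV. Linear stability of the solution

### A. Perturbation equations

We keep $\phi=q/t$ and parametrize an arbitrary nearby configuration by

$$
\begin{gathered}
N=1+\nu,\qquad N^i=\frac{\beta_i}{a_i},\qquad \chi^i=x^i-\frac{t\,\xi_i}{a_i},\qquad \eta^i=-\frac{v_i}{a_i},\\
h_{ij}=a_ia_j(\delta_{ij}+2\gamma_{ij}),\qquad tK_{ij}=a_ia_j\big[p_i\delta_{ij}+\theta_{ij}+(p_i+p_j)\gamma_{ij}\big].
\end{gathered}\tag{10}
$$

From here on, repeated indices are not summed. A prime denotes the derivative with respect to $\tau=\ln(t/t_0)$.

For a Fourier mode $e^{{\rm i}k\cdot x}$, define

$$
\kappa_i=\frac{tk_i}{a_i},\qquad \boldsymbol\kappa=\kappa e,\qquad |e|=1,\qquad \Pi=1-ee^T,\qquad \mathsf p={\rm diag}(p_i).
$$

Note that $\kappa_i'=(1-p_i)\kappa_i$. We also put $\Theta={\rm tr}\,\theta$ and $s_j=\gamma_{jj}+{\rm i}\kappa_j\xi_j$.

The linearization of (2) is

$$
\gamma_{ij}'=\theta_{ij}+\nu p_i\delta_{ij}+\tfrac{\rm i}2(\kappa_i\beta_j+\kappa_j\beta_i),\tag{11}
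$$

$$
\begin{aligned}
\theta_{ij}'={}&-(3p-1)\theta_{ij}-m_{ij}\gamma_{ij}-r_{ij}-\kappa_i\kappa_j\nu+\tfrac{\rm i}2(p_i-p_j)(\kappa_j\beta_i-\kappa_i\beta_j)\\
&-{\rm i}(U_i\kappa_j\xi_i+U_j\kappa_i\xi_j)-\delta_{ij}\Big[p_i(\Theta+\nu)+\frac{\alpha\nu}{n-1}\Big],
\end{aligned}\tag{12}
$$

$$
\xi'=v-\beta+(\mathsf p-1)\xi,\tag{13}
$$

$$
v'=-(3p-2+\mathsf p)v-\kappa^2\xi-{\rm i}\boldsymbol\kappa(\nu+{\rm tr}\,\gamma)+2{\rm i}\gamma\boldsymbol\kappa .\tag{14}
$$

Here $r=\kappa^2[\Pi\gamma\Pi+ee^T{\rm tr}(\Pi\gamma)]$ is the linearized spatial Ricci tensor, and

$$
m_{ij}=U_i+U_j-(p_i-p_j)^2 .
$$

Equation (12) is the symmetric part of the equation for $K^i{}_j$. To obtain it we used $t\,\delta K^i{}_j=(a_j/a_i)[\theta_{ij}+(p_i-p_j)\gamma_{ij}]$.

The constraints (3) become

$$
\kappa^2{\rm tr}(\Pi\gamma)+\sum_j\big[(3p-p_j)\theta_{jj}+U_js_j\big]=0,\tag{15}
$$

$$
U_iv_i+{\rm i}\sum_j\big[\kappa_j\theta_{ij}-\kappa_i\theta_{jj}+(p_i-p_j)(\kappa_i\gamma_{jj}-\kappa_j\gamma_{ij})\big]=0,\tag{16}
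$$

$$
\alpha\Theta-2\sum_j(1-p_j)U_js_j=0 .\tag{17}
$$

We fix the spatial coordinates by the condition

$$
\xi+{\rm i}\gamma\boldsymbol\kappa=0 .\tag{18}
$$

A displacement $\zeta$ shifts $\gamma_{ij}$ by $\frac{\rm i}2(\kappa_i\zeta_j+\kappa_j\zeta_i)$ and $\xi$ by $-\zeta$. It changes the left side of (18) by $-\mathsf D\zeta$, where

$$
\mathsf D=1+\tfrac12\kappa^2+\tfrac12\boldsymbol\kappa\boldsymbol\kappa^T .
$$

Since $\mathsf D$ is positive, (18) is a complete gauge fixing for every $k$, including $k=0$. Its time derivative determines the shift:

$$
\mathsf D\beta=v+(\mathsf p-1)\xi+{\rm i}\big[\theta+\nu\mathsf p+\gamma(1-\mathsf p)\big]\boldsymbol\kappa .\tag{19}
$$

To find the lapse, we linearize (4):

$$
\Theta'=\sum_j(1-2p_j)\theta_{jj}-\Big(\kappa^2+3p+\frac{n\alpha}{n-1}\Big)\nu .
$$

Equations (11) and (13) give $s_j'=\theta_{jj}+p_j\nu+{\rm i}\kappa_jv_j$. The time derivative of (17) is therefore

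$$
(\kappa^2+\mathcal M)\nu=\sum_j\Big[(1-2p_j)\theta_{jj}-\frac2\alpha(1-p_j)U_j(\theta_{jj}+{\rm i}\kappa_jv_j)\Big],\tag{20}
$$

with

$$
\mathcal M=3p+\frac{n\alpha}{n-1}-\frac{2\Gamma U_a}{\alpha}=\frac{pd+\Delta U_a}{n-1}>0 .
$$

The second form follows from (8). The lapse equation is thus uniquely solvable at every wavelength.

We measure a perturbation by the Euclidean norm of

$$
W=\big(\langle\kappa\rangle\gamma,\ \langle\kappa\rangle\xi,\ \theta,\ v\big),\qquad \langle\kappa\rangle=1+\kappa .
$$

Equations (19) and (20) give $|\nu|+|\beta|\le C|W|/\langle\kappa\rangle$. Here and below, $C$ denotes constants that do not depend on $k$ or on time. The linear system then takes the form $W'=\mathsf LW$ with $|\mathsf L|\le C\langle\kappa\rangle$, and it preserves (15)–(18).

### B. Homogeneous modes

At $k=0$ we have $\xi=v=\beta=0$. Consider first the traceless parts of the two diagonal blocks of $\gamma$, and the off-diagonal block. They obey

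$$
\gamma_{ij}''+(3p-1)\gamma_{ij}'+m_{ij}\gamma_{ij}=0 .
$$

The values of $m_{ij}$ are $2U_a$, $2U_b$ and $2U_b+p(2p-1)$. All are at least $2U_b>0$.

It remains to treat the two traces. Let $\gamma_a,\theta_a$ and $\gamma_b,\theta_b$ be the common diagonal entries in the two blocks, so that $\Theta=3\theta_a+d\theta_b$. Equations (15) and (17) read

$$
p(2\Theta+d\theta_b)+3U_a\gamma_a+dU_b\gamma_b=0,\qquad \alpha\Theta=2dU_b\gamma_b-6(p-1)U_a\gamma_a .
$$

Eliminating $\gamma_a$ gives

$$
\big(\alpha-\tfrac43\Gamma\big)\Theta-\tfrac23\Gamma d\,\theta_b=2pdU_b\gamma_b .\tag{21}
$$

By (8), $\alpha>\frac43\Gamma$, so $(\gamma_b,\theta_b)$ determine $(\gamma_a,\theta_a)$.

Using (6), the right side of (20) equals $-1/\alpha$ times the left side of (21). Hence $\nu=-2pdU_b\gamma_b/(\alpha\mathcal M)$. Substituting this in (11) and (12), we obtain the radion equation

$$
\gamma_b''+(3p-1)\gamma_b'+\Omega\gamma_b=0,\qquad \Omega=2U_b\,\frac{\Delta U_a}{\Delta U_a+pd}.\tag{22}
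$$

Since $0<\Omega<2U_b$, the radion is the lightest mode. All homogeneous perturbations therefore decay at least as fast as $e^{-\delta\tau}$, for every

$$
\delta<\delta_0\equiv\frac{3p-1}2-{\rm Re}\sqrt{\frac{(3p-1)^2}{4}-\Omega}\,,\qquad \delta_0>0 .\tag{23}
$$

For homogeneous fields, the exact equations in the variables (10) are autonomous ordinary differential equations. The solution is therefore also a local nonlinear attractor in this sector, throughout the range (7).

### C. Short wavelengths

Let $\kappa\ge1$, and write $O_j$ for any term bounded by $C|W|/\kappa^j$. Let $g$, $\varpi$ and $\mathsf p^{TT}$ be the transverse traceless parts of $\gamma$, $\theta$ and $\mathsf p$ with respect to $e$. Define the bounded vector

$$
w_i=\frac{2}{\alpha}(1-p_i)U_ie_i .
$$

Equations (18), (15), (16) and (17) give, in this order,

$$
\gamma e=O_2,\qquad {\rm tr}(\Pi\gamma)=O_2,\qquad \theta e-\Theta e=O_1,\qquad \Theta={\rm i}\kappa\,w\cdot\xi+O_1 .
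$$

Together with (20) and (19), these imply

$$
\begin{aligned}
\gamma&=g+O_2,&\qquad \theta&=\varpi+{\rm i}\kappa(w\cdot\xi)\,ee^T+O_1,\\
\nu&=-\frac{\rm i}{\kappa}\,w\cdot v+O_2,&\qquad \beta&=-(w\cdot\xi)\,e+O_2 .
\end{aligned}\tag{24}
$$

Put $X=\kappa(g,\xi)$ and $V=(\varpi,v)$. By (24), $|W|^2$ and $|X|^2+|V|^2$ are uniformly equivalent for large $\kappa$.

The direction $e$ rotates slowly, with $e'=-\Pi\mathsf pe$. We take components in a real orthonormal basis of transverse traceless tensors $\epsilon$, transported by

$$
\epsilon'=-e(\epsilon e')^T-(\epsilon e')e^T .
$$

By (24), this rotation contributes only $O_1$ to $X'$ and $V'$.

We now insert (24) in (11)–(14). Terms with a free index along $e$ drop out of the transverse projection. The shift term in (12) is $O_1$, because $\beta$ is parallel to $e$ up to $O_2$. We find

$$
\begin{aligned}
X'&=\kappa V+(\ell+\mathsf A)X+\mathsf BV+O_1,\\
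V'&=-\kappa X-(3p-1+\mathsf A)V+\mathsf BX+O_1,
\end{aligned}\tag{25}
$$

where $\ell=\kappa'/\kappa=1-e^T\mathsf pe\le1$ and

$$
\mathsf A(g,\xi)=\big(0,\ (\mathsf p-1)\xi+(w\cdot\xi)e\big),\qquad \mathsf B(g,\xi)=\big(-{\rm i}(w\cdot\xi)\,\mathsf p^{TT},\ 0\big).
$$

The leading terms show that all modes propagate at the speed of light. At this order, the canonical one-form is

$$
\frac{a^3b^d}{t}\Big(\varpi\cdot dg+\sum_iU_iv_i\,d\xi_i\Big).
$$

Since $U_i>0$, all kinetic terms are positive. There is no ghost or gradient instability at short wavelengths.

To obtain decay, introduce the Hermitian matrices

$$
\mathsf G=\ell+3p-1+\mathsf A+\mathsf A^\dagger,\qquad \mathsf F=\mathsf B+\mathsf B^\dagger .
$$

They are bounded, and so are their $\tau$-derivatives. Equation (25) gives

$$
(|X|^2+|V|^2)'=(\ell+1-3p)(|X|^2+|V|^2)+X^\dagger\mathsf GX-V^\dagger\mathsf GV+2\,{\rm Re}\,X^\dagger\mathsf FV+O(|W|^2/\kappa).
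$$

The terms containing $\mathsf G$ and $\mathsf F$ are removed by using the modified energy

$$
\mathcal E=|X|^2+|V|^2+\frac1\kappa\Big[{\rm Re}\,X^\dagger\mathsf GV+\tfrac12V^\dagger\mathsf FV-\tfrac12X^\dagger\mathsf FX\Big].
$$

Indeed, the leading terms $X'\simeq\kappa V$ and $V'\simeq-\kappa X$ make the derivative of the correction cancel them. For a sufficiently large fixed $\kappa_0$, the energy $\mathcal E$ is equivalent to $|W|^2$ on $\kappa\ge\kappa_0$, and there

$$
\mathcal E'\le\Big(2-3p+\frac C\kappa\Big)\mathcal E .\tag{26}
$$

### D. All wavelengths

For a fixed wave vector,

$$
\kappa^2=\kappa_a^2+\kappa_b^2,\qquad \kappa_a\propto e^{-(p-1)\tau},\qquad \kappa_b\propto e^{\tau}.
$$

This function of $\tau$ is convex. The history of a mode therefore consists of at most three intervals: one with $\kappa\le\kappa_0$ and two with $\kappa\ge\kappa_0$.

On the first kind of interval, both $\kappa_a$ and $\kappa_b$ are at most $\kappa_0$. On the second kind, at least one of them is no smaller than $\kappa_0/\sqrt2$. Integrating the exponentials gives, uniformly in $k$,

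$$
\int_{\kappa\le\kappa_0}\kappa\,d\tau\le\frac{p\,\kappa_0}{p-1},\qquad \int_{\kappa\ge\kappa_0}\frac{d\tau}{\kappa}\le\frac{\sqrt2\,p}{(p-1)\kappa_0}.\tag{27}
$$

Where $\kappa\ge\kappa_0$, Eqs. (26) and (27) give decay of $|W|$ at the rate $\frac32p-1$.

Where $\kappa\le\kappa_0$, we solve (18) for $\xi$, (16) for $v$, and the pair (15), (17) for $\theta_{11}$ and $\theta_{nn}$. The determinant in the last step is $-p\alpha\neq0$. The remaining variables $Z$ have a norm equivalent to $|W|$ and satisfy

$$
Z'=(\mathsf L_0+O(\kappa))Z ,
$$

where $\mathsf L_0$ is the constant matrix of the homogeneous problem. Gronwall's inequality and (27) give decay at any rate $\delta<\delta_0$.

Multiplying the estimates on the three intervals proves the following.

**Theorem 1.** *Let $d\ge1$ and $p>1$, and let $\lambda$ satisfy (7). Let $0<\delta<\delta_0$ and $\delta\le\frac32p-1$. There is a constant $C$ such that every solution of (11)–(20) obeys*

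$$
|W_k(t_2)|\le C\Big(\frac{t_2}{t_1}\Big)^{-\delta}|W_k(t_1)|\tag{28}
$$

*for all wave vectors $k$ and all $t_2\ge t_1>0$.*

Because $C$ does not depend on $k$, the same bound holds for $W$ in every Sobolev norm. The proof also applies with $T^3$ replaced by $\mathbb R^3$.

A convenient subrange of (7) is

$$
0<\lambda\le\frac{n}{12p^2}.\tag{29}
$$

Here $\alpha>6p^2$, so $U_b>3p^2$. By (8),

$$
\Delta U_a>\Delta\alpha=n\alpha-2(n-1)\Gamma>6p^2+6(n-1)p>pd .
$$

Hence $\Omega>U_b>3p^2$ and $\delta_0=(3p-1)/2$. We may then take $\delta=\frac32p-1$. In this range the energy density of perturbations, of order $|W|^2/t^2$, falls at least as fast as that of dust.

## V. Nonlinear stability of the solution

We now regard (10) as exact definitions. We impose (18) exactly; in position space it reads $\xi_i+\sum_j\hat\partial_j\gamma_{ij}=0$, with $\hat\partial_j=(t/a_j)\partial_j$. Small analytic data can be brought into this gauge, with a smaller radius of analyticity, by the implicit function theorem and the invertibility of $\mathsf D$. Write $\langle k\rangle=1+|k|$.

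**Theorem 2.** *Let $d\ge1$ and $p>2$, and let $\lambda$ satisfy (29). For any $t_0,\sigma_0>0$ there are $\varepsilon_0,C>0$ with the following property. Suppose that data on $T^3\times T^d$ at $t=t_0$ satisfy (3), (18) and*

$$
\varepsilon\equiv\sum_ke^{\sigma_0\langle k\rangle}\langle\kappa\rangle|W_k(t_0)|\le\varepsilon_0 .
$$

*Then (2) and (3) have a solution with these data for all $t\ge t_0$, and*

$$
\sum_ke^{\sigma_0\langle k\rangle/2}\langle\kappa\rangle\Big[|W_k|+\langle\kappa\rangle\big(|\nu_k|+|\beta_k|\big)\Big]\le C\varepsilon\Big(\frac t{t_0}\Big)^{2-3p/2}.
$$

*In particular, $N\to1$ and $h_{ij}/(a_ia_j)\to\delta_{ij}$ uniformly in space. The internal geometry converges to the static torus (9).*

The nonlinear terms lose one derivative. We compensate by letting the radius of analyticity shrink, as in the abstract Cauchy-Kowalevski method [16]. The decay in Theorem 1 keeps the total loss of radius finite.

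### A. Norms and nonlinear terms

Put

$$
\rho=\tfrac32p-2>1,\qquad \sigma(\tau)=\frac{\sigma_0}2\big(1+e^{-(\rho-1)\tau}\big).
$$

For $j\ge0$, let $\mathcal X_j$ be the Banach space of fields with continuous Fourier coefficients and finite norm

$$
\|u\|_j=\sum_k\ \sup_{\tau\ge0}\ e^{\rho\tau+\sigma(\tau)\langle k\rangle}\langle\kappa\rangle^j|u_k(\tau)| .
$$

The weight $\langle k\rangle$ is subadditive and $\langle\kappa\rangle$ is submultiplicative. Therefore

$$
\|e^{\rho\tau}u\tilde u\|_j\le\|u\|_j\|\tilde u\|_j .\tag{30}
$$

In the variables (10), the equations have constant coefficients. They are polynomials in $(1+2\gamma)^{-1}$, the fields and their $\hat\partial$-derivatives. Assign order 0 to $\gamma,\xi,\nu,\beta$ and order 1 to $\theta,v$, and let each $\hat\partial$ add one. Inspection of (2)–(4) shows two facts.

- In the equations for $\gamma'$ and $\xi'$, and in the cuscuton equation, every factor has order at most 1.
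- In the equations for $\theta'$ and $v'$, the other two constraints, and the lapse and shift equations, every factor has order at most 2.

If $W\in\mathcal X_1$ and $\nu,\beta\in\mathcal X_2$, a factor of order $j$ lies in $\mathcal X_{2-j}$. For small $\|W\|_1$, the series for $(1+2\gamma)^{-1}$ converges in $\mathcal X_2$ by (30).

The lapse and shift equations are linear in $(\nu,\beta)$. At $W=0$ their operator is triangular, with diagonal entries $\kappa^2+\mathcal M$ and $\mathsf D$, and its inverse maps $\mathcal X_0$ to $\mathcal X_2$. A Neumann series therefore gives $(\nu,\beta)\in\mathcal X_2$ as convergent power series in $W$.

We substitute these series, and divide the Hamiltonian and momentum constraints by $\langle\kappa\rangle$. The full system becomes

$$
W'=\mathsf LW+\mathcal N(W),\qquad \mathsf CW=\mathcal Q(W).\tag{31}
$$

The matrix $\mathsf C$ collects (15)–(18), with the first two divided by $\langle\kappa\rangle$. The series $\mathcal N$ and $\mathcal Q$ start at quadratic order, so (30) gives

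$$
\|e^{\rho\tau}\mathcal N(W)\|_0+\|e^{\rho\tau}\mathcal Q(W)\|_1\le C\|W\|_1^2 .\tag{32}
$$

In the same norms, their differences at $W$ and $\tilde W$ are bounded by $C(\|W\|_1+\|\tilde W\|_1)\|W-\tilde W\|_1$.

### B. Solving the constraints

The entries of $\mathsf C$ are polynomials in $\boldsymbol\kappa/\langle\kappa\rangle$ and $1/\langle\kappa\rangle$. Hence $\mathsf C$ extends continuously to $\kappa=\infty$, and $\mathsf C'$ is bounded.

At finite $\kappa$, the matrix $\mathsf C$ has full row rank by the elimination in Sec. IV D. At infinity, its rows act on the components of $W$ as ${\rm tr}(\Pi\gamma)$, $\theta e-\Theta e$, $\Theta$ plus a term in $\xi$, and $\gamma e$. These are also independent. By compactness, the matrices

$$
\mathsf R=\mathsf C^\dagger(\mathsf C\mathsf C^\dagger)^{-1},\qquad \mathsf P=1-\mathsf R\mathsf C,\qquad \mathsf P'
$$

are uniformly bounded. Here $\mathsf P$ projects onto $\ker\mathsf C$.

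With $Y=\mathsf PW$, the constraints are equivalent to $W=Y+\mathsf R\mathcal Q(W)$. For small $Y\in\ker\mathsf C$, the contraction principle gives a unique small solution $W(Y)$, with

$$
\|e^{\rho\tau}(W-Y)\|_1\le C\|Y\|_1^2 .
$$

This also parametrizes all small initial data that satisfy the constraints.

Projecting the evolution equation gives $Y'=\mathsf P'W+\mathsf P(\mathsf LW+\mathcal N)$. The linear flow preserves $\ker\mathsf C$, so $(\mathsf P'+\mathsf P\mathsf L)Y=\mathsf LY$. Using also $\mathsf P'(1-\mathsf P)=\mathsf P\mathsf P'$, we obtain

$$
Y'=\mathsf LY+\mathcal F(Y),\qquad \mathcal F=\mathsf P\big[(\mathsf P'+\mathsf L)(W-Y)+\mathcal N(W)\big].\tag{33}
$$

Since $|\mathsf L|\le C\langle\kappa\rangle$, we have $\|e^{\rho\tau}\mathcal F\|_0\le C\|Y\|_1^2$, with the corresponding bound for differences.

### C. Global solution

Let $\mathsf T(\tau,\tau_1)$ be the linear propagator on $\ker\mathsf C$. We solve (33) in the form

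$$
Y(\tau)=\mathsf T(\tau,0)Y(0)+\int_0^\tau\mathsf T(\tau,\tau_1)\mathcal F(\tau_1)\,d\tau_1 .\tag{34}
$$

Theorem 1 holds with $\delta=\rho+1$, and $\langle\kappa(\tau)\rangle\le e^{\tau-\tau_1}\langle\kappa(\tau_1)\rangle$. Hence

$$
e^{\rho\tau}\langle\kappa(\tau)\rangle\,|\mathsf T(\tau,\tau_1)|\le Ce^{\rho\tau_1}\langle\kappa(\tau_1)\rangle\le Ce^{(\rho+1)\tau_1}\langle k\rangle .
$$

By the first inequality, the first term of (34) has norm at most $C\varepsilon$ in $\mathcal X_1$.

For the integral, put

$$
M_k=\sup_\tau e^{2\rho\tau+\sigma(\tau)\langle k\rangle}|\mathcal F_k(\tau)|,\qquad\text{so that}\qquad \sum_kM_k\le C\|Y\|_1^2 .
$$

Mode $k$ contributes to the $\mathcal X_1$ norm of the integral at most

$$
CM_k\,\sup_\tau\int_0^\tau\langle k\rangle\,e^{-(\rho-1)\tau_1}\,e^{[\sigma(\tau)-\sigma(\tau_1)]\langle k\rangle}\,d\tau_1\le\frac{2CM_k}{\sigma_0(\rho-1)} .
$$

The last step uses $e^{-(\rho-1)\tau_1}=-2\sigma'(\tau_1)/[\sigma_0(\rho-1)]$, which makes the integrand a total derivative.

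The same estimate applies to differences. For small $\varepsilon$, the right side of (34) is therefore a contraction on a ball of radius $C\varepsilon$ in $\mathcal X_1$. Its fixed point gives $W=W(Y)$ for all $\tau\ge0$, with the stated decay.

It remains to recover the unprojected equations. Since $\sigma\ge\sigma_0/2$, all spatial derivatives converge locally uniformly in $\tau$, and $W$ is continuously differentiable in $\tau$. Let

$$
Z=W'-\mathsf LW-\mathcal N(W).
$$

Equation (33) states that $\mathsf PZ=0$. Moreover, $W$ satisfies the constraints and the gauge condition at all times, and the flow is tangent to them by Sec. II and the choice of shift. This gives $\mathsf CZ=D\mathcal Q(W)Z$, and so

$$
Z=\mathsf R\,D\mathcal Q(W)Z .
$$

At any fixed time, this operator has norm $O(\varepsilon)$ with respect to $\sum_k\langle\kappa\rangle|Z_k|$. Hence $Z=0$, and Theorem 2 is proved.

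## VI. Conclusion

Cuscuton gravity with winding axions admits accelerating universes with any number of exactly static extra dimensions. The solutions exist for an open range of couplings, and the internal metric is fixed by the action. All linear perturbations decay. For $p>2$ and $\lambda\le n/(12p^2)$, which includes the inflationary regime $p\gg1$, the solutions are also nonlinearly stable without any symmetry assumption.

The axions play two roles. They lock each scale factor to a power of the cuscuton, and they give a mass to every homogeneous distortion of the metric. This includes the mixed components that destabilize the vector field model.

The results have limits. Theorem 2 assumes analytic data, and we have not proved it for finite regularity or for $1<p\le2$. The acceleration does not end, and the four-dimensional graviton has a squared mass $2U_a/t^2$. An exit from inflation and the primordial spectra remain to be studied.

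## Appendix: Instability of the vector field model

The five-dimensional model of Ref. [11] contains the term $-\frac14f(\phi)F_{\mu\nu}F^{\mu\nu}$. With $p$ equal to $4p_2$ in the notation of that paper, its accelerating solution has $p>1$ and

$$
ds^2=-dt^2+a^2d\vec x^{\,2}+dy^2,\qquad A=A_y(t)\,dy,\qquad y\sim y+L,
$$

$$
a\propto t^p,\qquad f\propto t^{2-6p},\qquad t\sqrt f\,\dot A_y=E\equiv\sqrt{p(3p-1)} .
$$

### 1. Exact decompactifying solutions

Keep $\phi$, $A$ and the identification of $y$, and replace the metric by

$$
ds^2=-dt^2+a^2\big[(dx^1+c\,dy)^2+(dx^2)^2+(dx^3)^2\big]+dy^2 .
$$

Locally this is a linear change of coordinates, so it is an exact solution for every constant $c$. As $c\to0$, its initial data converge to the original data with all derivatives.

However, the shortest loop around the extra dimension now has length $L\sqrt{1+c^2a^2}$. This diverges for every $c\ne0$. The deformation tilts the electric field slightly into the large directions, and that is enough to decompactify the circle.

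### 2. Finite wavelengths

The growth does not require a net change of electric flux. Replace $dy$ in the metric by $dy+\mathcal B_i\,dx^i$, and add $\mathcal A_i\,dx^i$ to $A$. Take both perturbations transverse and independent of $y$.

These fields are odd under $(y,A)\to(-y,-A)$, so they decouple from the four-dimensional metric and scalars. For each polarization, the quadratic Lagrangian is

$$
\frac a4\Big(\dot{\mathcal B}^2-\frac{k^2}{a^2}\mathcal B^2\Big)+\frac{af}2\Big[(\dot{\mathcal A}-\dot A_y\mathcal B)^2-\frac{k^2}{a^2}\mathcal A^2\Big].
$$

Introduce the orthonormal-frame amplitudes

$$
G=\frac{\mathcal B}{a},\qquad J=\frac{\sqrt f\,\mathcal A}{a},\qquad I=\frac{t\sqrt f}{a}\big(\dot{\mathcal A}-\dot A_y\mathcal B\big).
$$

With $\kappa=tk/a$, they satisfy

$$
I'=pI-\kappa^2J,\qquad J'=(1-4p)J+I+EG,
$$

$$
(\partial_\tau+2p-1)(\partial_\tau+p)G=-2EI-\kappa^2G .
$$

At $\kappa=0$ the exponents are $p$, $-p$, $1-2p$ and $1-4p$. They are distinct, and the first mode has $G=-I/E\neq0$.

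We use Levinson's theorem [17]. If a constant matrix $\mathsf M$ has distinct real eigenvalues and $\int^\infty|\mathsf S|\,d\tau<\infty$, then for each eigenpair $(r,Z_r)$ the system $Z'=(\mathsf M+\mathsf S)Z$ has a solution with $e^{-r\tau}Z\to Z_r$.

Here $\kappa^2$ is integrable because $p>1$. For every $k$ there is therefore a metric perturbation $G$ that grows like $a(t)$. The mechanism is the growth of electric fields known from inflationary magnetogenesis with a rapidly decreasing gauge kinetic function [18].

This mode lies outside the ansatz of Ref. [11], so it does not contradict the calculation made there. An orbifold projection would remove it, but on a circle the solution is unstable.
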